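\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=3.5cm,right=3.5cm,top=3cm,bottom=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\vv}[1]{\mathsf{#1}}
\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\back}{\backslash}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Cg}{\operatorname{Cg}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Residuated lattices up to categorical equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize, up to categorical equivalence, the varieties of pointed commutative residuated lattices with equationally definable principal congruences. A variety of finite type with a constant is equivalent to one of them if and only if it is congruence permutable, its compact congruences are closed under intersection, and the classes of compact congruences form a representable functor. No order is assumed on the original algebras, no additional operations are needed on the residuated lattices, and the latter can be taken to be $3$-potent.

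Without commutativity, we show that every variety of Boolean algebras with finitely many operators is equivalent to a variety of pointed integral residuated lattices. In this sense every normal modal logic is a substructural logic, and we prove that it is one with exchange exactly when it is weakly transitive. It follows that the lattice of normal modal logics is an interval in the lattice of extensions of $\mathsf{FL_w}$, and that the amalgamation problem for any universal class in a finite language with a constant is an amalgamation problem for a $3$-potent variety.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

The structure theory of varieties with equationally definable principal congruences (EDPC) was developed by Blok, K\"ohler and Pigozzi \cite{KP,BKP,BP}. EDPC is the algebraic form of the deduction theorem, and their work shows that, under further hypotheses, the members of such a variety resemble the algebras of logic. They are weak Brouwerian semilattices, or pseudo-interior algebras, with additional operations. The additional operations are essential in these representations, since they carry all the structure that the congruences do not see.

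Residuated lattices, the algebraic semantics of substructural logics \cite{GJKO}, have mostly been approached from the opposite direction, by means of constructions that describe particular classes. The gluings of Galatos and Ugolini \cite{GU} were introduced to extend the reach of such descriptions and to study amalgamation. Amalgamation has since been shown to fail in several of the main varieties \cite{GiU,FS,JS}. Some special varieties of residuated lattices are known to be equivalent to better understood ones \cite{GR,GP}, and Nelson's logic turned out to be a substructural logic in disguise \cite{SV}. These results leave open a basic question about the scope of the theory: \emph{which varieties are, as categories, varieties of residuated lattices?}

In the present paper we answer this question for commutative varieties with EDPC, that is, for the substructural logics with exchange and a deduction theorem. We show that they are characterized by three conditions on congruences, (C1)--(C3) below, and that each of them is equivalent to a variety satisfying $x^3=x^4$ (Theorem~\ref{thm:main}). The conditions mention neither an order nor a product. They hold for relation algebras, for the algebras of linear logic with exponentials, and for every discriminator variety with two distinct constants, such as commutative von Neumann regular rings. In finite type, all of these are therefore varieties of pointed commutative residuated lattices, up to equivalence and with no additional operations.

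We then drop EDPC and commutativity. Every variety of Boolean algebras with finitely many operators, and every variety in a wider family based on Heyting algebras, is equivalent to a variety of pointed integral residuated lattices. A commutative one can be chosen exactly in the weakly transitive case (Theorem~\ref{thm:modal}). As applications, we realize the corresponding subvariety lattices as intervals of varieties of $\mathsf{FL_w}$-algebras or $\mathsf{FL_{ew}}$-algebras (Theorem~\ref{thm:interval}), and we realize arbitrary universal classes, together with their amalgamation problems, as the simple members of $3$-potent varieties (Corollary~\ref{cor:universal}).

The closest results in spirit are the simulations of polymodal logics by monomodal ones, due to Thomason and to Kracht and Wolter \cite{KW}. Our proofs rest on McKenzie's description of categorical equivalence \cite{McK} and adapt several familiar ideas: congruences as distances \cite{PR}, the order of formal balls \cite{EH}, trivial extensions by a module, used for residuated lattices in \cite{TW}, and Artin gluing \cite{Wr}. We do not characterize the varieties equivalent to arbitrary varieties of residuated lattices.

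\medskip
We now fix our terminology. A \emph{residuated lattice} $(A,\land,\lor,\cdot,\back,/,1)$ is a lattice and a monoid in which $xy\le z \Leftrightarrow y\le x\back z\Leftrightarrow x\le z/y$. It is \emph{integral} if $1$ is its top. When it is commutative, we write $\to$ for both divisions. An \emph{$\mathsf{FL}$-algebra}, or pointed residuated lattice, has a further constant $0$, about which nothing is assumed. Commutative $\mathsf{FL}$-algebras are called $\mathsf{FL_e}$-algebras, integral ones with least element $0$ are called $\mathsf{FL_w}$-algebras, and $\mathsf{FL_{ew}}$-algebras are both. We write $\bot$ and $\top$ for the bounds of any lattice that has them. A \emph{Brouwerian algebra} is a residuated lattice in which $xy=x\land y$.

We use the following facts from \cite[Chapter 3]{GJKO}. Residuated lattices are congruence permutable and congruence distributive, and a congruence is determined by the class of $1$. In the commutative case, if $a,b\le 1$, then $(b,1)\in\Cg(a,1)$ iff $a^j\le b$ for some $j$. A variety of $\mathsf{FL_e}$-algebras has EDPC iff it satisfies $(x\land1)^n=(x\land 1)^{n+1}$ for some $n$.

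\emph{All varieties in this paper have finite type and at least one constant}, and they are called \emph{equivalent} if they are equivalent as categories. Let $\vv V$ be a variety with a constant $e$. For $\alg A\in\vv V$, let $H(\alg A)$ be the set of compact (finitely generated) congruences of $\alg A$, and let
$$\Cl(\alg A)=\{(u,a/u): u\in H(\alg A),\ a\in A\}.$$
These are functors from $\vv V$ to sets: a homomorphism $g$ sends $u$ to the congruence $v$ generated by its image, and $(u,a/u)$ to $(v,g(a)/v)$. The conditions of our characterization are the following.
\begin{enumerate}
\item[(C1)] $\vv V$ is congruence permutable.
\item[(C2)] In each member of $\vv V$, the intersection of two compact congruences is compact.
\item[(C3)] $\Cl$ is representable, i.e., $\Cl\cong\operatorname{Hom}(\alg P,-)$ for some $\alg P\in\vv V$.
\end{enumerate}

Let $U$ be the forgetful functor of $\vv V$. A \emph{term functor} is a retract of a finite power of $U$. Up to isomorphism it has the form $F(\alg A)=\{a\in A^n:\sigma(a)=a\}$, where $\sigma$ is an $n$-tuple of $n$-ary terms with $\sigma\circ\sigma=\sigma$ in $\vv V$. The entries of $a$ are its \emph{coordinates}. Term functors are representable, and they are closed under finite products and retracts.

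Every natural map between term functors is given by a tuple of terms, as one sees by evaluating it at $\sigma(x_1,\dots,x_n)$ in a free algebra. Thus, in order to define an operation by terms, it suffices to construct it naturally. It also follows that the subalgebra generated by the coordinates of an element does not depend on the presentation of $F$. We call $F$ \emph{generating} if $U$ is a retract of a finite power of $F$. In this language McKenzie's theorem reads as follows.

\begin{theorem}[\cite{McK}, see also \cite{Po}]\label{thm:mck}
Let $F$ be a generating term functor on $\vv V$, and equip the sets $F(\alg A)$ with all natural finitary operations. The isomorphic copies of the resulting algebras form a variety, and $F$ is an equivalence from $\vv V$ to this variety. Up to natural isomorphism and term equivalence, every equivalence between varieties has this form.
\end{theorem}

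\begin{corollary}\label{cor:criterion}
Let $F$ be a generating term functor equipped with finitely many natural operations, including a constant. Suppose that
\begin{enumerate}
\item[(G)] whenever the coordinates of $z_1,\dots,z_l\in F(\alg A)$ generate $\alg A$, the elements $z_1,\dots,z_l$ generate $F(\alg A)$.
\end{enumerate}
Then $F$ is an equivalence from $\vv V$ to a variety of algebras with the given operations. Moreover, every subalgebra of $F(\alg A)$ is $F(\alg B)$ for a subalgebra $\alg B$ of $\alg A$.
\end{corollary}
\begin{proof}
The algebra representing $F^l$ is generated by the coordinates of its universal tuple $z$. By (G), any natural $l$-ary operation agrees at $z$, and hence everywhere, with a term in the given operations. So Theorem~\ref{thm:mck} applies. Given a subalgebra $S$ of $F(\alg A)$, let $\alg B$ be generated by the coordinates of its elements. An element of $F(\alg B)$ has its coordinates in the subalgebra generated by those of finitely many elements of $S$, so it is in $S$ by (G).
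\end{proof}

\section{The lattice of balls}\label{sec:balls}

In this section $\vv V$ satisfies (C1)--(C3). Its members need not be ordered, so we first place each of them inside a lattice.

\subsection{Compact congruences}
We order $H(\alg A)$ by \emph{reverse} inclusion. Its top $1$ is then the identity congruence, and $u\land v$ is the congruence generated by $u\cup v$. We write $E(a,b)$ for $\Cg(a,b)$, and think of it as the degree to which $a$ and $b$ are equal. Note that $E(a,b)\land E(b,c)\le E(a,c)$, and that $1$, $\land$ and $E$ are natural. Condition (C1) gives:
\begin{equation}\label{eq:patch}
\text{if } u\land v\le E(a,b),\text{ then } u\le E(a,c)\text{ and } v\le E(c,b)\text{ for some } c\in A.
\end{equation}
For a term functor $F$ and $x,y\in F(\alg A)$, let $E(x,y)$ be the meet of the $E(x_i,y_i)$ over all coordinates. Then $h\le E(x,y)$ iff $x$ and $y$ have the same image in $F(\alg A/h)$.

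\begin{lemma}\label{lem:H}
\begin{enumerate}
\item $\Cl$ and $H$ are term functors, and there is a natural map $\Cl\to U$ that sends $(u,a/u)$ to an element of $a/u$.
\item $H(\alg A)$ is a Brouwerian algebra, and its operations are natural.
\item If $\alg A$ is finitely generated, then $H(\alg A)$ has a least element.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\xi=(u,a/u)\in\Cl(\alg P)$ be the universal element. Since $u$ is finitely generated, $\xi$ is the image of some $\xi'\in\Cl(\alg F)$ under a homomorphism $g:\alg F\to\alg P$, with $\alg F$ free and finitely generated. In turn $\xi'$ is the image of $\xi$ under some $g':\alg P\to\alg F$, and $gg'$ is the identity by universality. So $\Cl$ is a retract of $\operatorname{Hom}(\alg F,-)$, which is a finite power of $U$. The map $u\mapsto(u,e/u)$ makes $H$ a retract of $\Cl$. The required map $\Cl\to U$ sends the element classified by $f:\alg P\to\alg A$ to $f(a)$.

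(2) Two elements $u,v$ have the same image in $H(\alg A/h)$ iff $h\land u=h\land v$. Hence $u\to v:=E(u,u\land v)$ is a natural residual of $\land$. Joins exist by (C2), and it remains to see that they are natural. Let $\sigma$ present $H$, and work in the free algebra on countably many generators. For disjoint tuples $x,y$ of generators, the join of $u=\sigma(x)$ and $v=\sigma(y)$ is a tuple of terms $j(x,y,z)$. Take $w=\sigma(t)$, where $t$ consists of new generators. Then $j\to w=(u\to w)\land(v\to w)$. Substituting $e$ for the variables $z$, we obtain a natural binary operation that satisfies this identity for all $u,v,w$ in every $H(\alg A)$. Such an operation is the join.

(3) The total congruence is generated by the pairs $(a,e)$, for $a$ a generator, together with the pairs $(f(e,\dots,e),e)$, for $f$ a basic operation.
\end{proof}

We will often omit the argument $\alg A$ from our functors.

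\subsection{Balls}
\begin{definition}
An \emph{$H$-lattice} is a lattice $M$ with operations $h\cdot x\in M$, $h\Rightarrow x\in M$, $[x,y]\in H$ and $|x|\in H$, for $h\in H$ and $x,y\in M$, such that:
\begin{enumerate}
\item $1\cdot x=x$ and $h\cdot(h'\cdot x)=(h\land h')\cdot x$;
\item $h\cdot x\le y$ iff $x\le h\Rightarrow y$ iff $h\le[x,y]$;
\item $|x|\cdot x=x$, $\ |x\lor y|=|x|\lor|y|$ and $|h\cdot x|=h\land|x|$.
\end{enumerate}
\end{definition}

By (2), $h\cdot x$ preserves joins in each argument. The algebra $H$ is an $H$-lattice, with $h\cdot x=h\land x$ and $|x|=x$. Finite products of $H$-lattices are $H$-lattices, with $[x,y]=\bigwedge_i[x_i,y_i]$ and $|x|=\bigvee_i|x_i|$.

Consider the following preorder on $H\times H\times A$:
$$(w,u,a)\le(w',u',a')\quad\text{iff}\quad w\le w'\ \text{ and }\ w\land u'\le u\land E(a,a').$$
We call its equivalence classes \emph{balls}, denote them by their representatives, and write $L=L(\alg A)$ for the poset of balls. Intuitively, $(w,u,a)$ is the class $a/u$, existing only to the degree $w$. We put $\{a\}=(1,1,a)$.

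\begin{proposition}\label{prop:balls}
$L$ is a term functor having $U$ as a retract. It is an $H$-lattice with natural operations, where for $b=(w,u,a)$ and $b'=(w',u',a')$,
\begin{gather*}
h\cdot b=(h\land w,u,a),\qquad h\Rightarrow b=(h\to w,h\land u,a),\qquad |b|=w,\\
[b,b']=w\to\big(w'\land(u'\to(u\land E(a,a')))\big).
\end{gather*}
\end{proposition}
\begin{proof}
We have $b=b'$ iff $w=w'$ and $w\land u=w\land u'\le E(a,a')$. So every ball has a representative with $u\le w$, and $L$ is isomorphic to the functor of pairs $(w,(u,a/u))$ with $u\le w$. This is a retract of $H\times\Cl$, by replacing $u$ with $w\land u$. The map of Lemma~\ref{lem:H}(1) gives a left inverse to $a\mapsto\{a\}$.

For the join, let
$$s=(w\to u)\land(w'\to u')\land((w\land w')\to E(a,a')).$$
By \eqref{eq:patch} there is $c$ with $s\land w\le E(a,c)$ and $s\land w'\le E(a',c)$. Then $(w\lor w',s,c)$ is an upper bound of $b$ and $b'$. If $(y,v,d)$ is another one, then $w\lor w'\le y$, $w\land v\le u\land E(a,d)$ and $w'\land v\le u'\land E(a',d)$. This gives $v\le s$, and hence $w\land v$ and $w'\land v$ are both below $s\land E(c,d)$. So $b\lor b'=(w\lor w',s,c)$.

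For the meet, let $t=w\land w'\land((u\land u')\to E(a,a'))$, and choose $c$ with $t\land u\le E(a,c)$ and $t\land u'\le E(a',c)$. Then $(t,u\lor u',c)$ is a lower bound. If $(y,v,d)$ is another one, then $y\le w\land w'$, $y\land u\le v\land E(d,a)$ and $y\land u'\le v\land E(d,a')$. This gives $y\le t$, and hence $y\land(u\lor u')\le v\land E(d,c)$. So $b\land b'=(t,u\lor u',c)$.

The axioms of an $H$-lattice are immediate from the formulas. Homomorphisms preserve all the formulas and the inequalities required of $c$, so the operations are natural.
\end{proof}

Notice that
\begin{equation}\label{eq:single}
[\{a\},\{a'\}]=E(a,a'),\qquad (w,u,a)=w\cdot(u\Rightarrow\{a\}).
\end{equation}
If $H$ has a least element, then $L$ is bounded: for any ball $b$ we have $\bot=\bot\cdot b$ and $\top=\bot\Rightarrow b=(1,\bot,e)$.

\subsection{Operations on balls}
We now express the structure of $\alg A$ by order-preserving operations on $L$. For each basic operation $f$ of $\vv V$, with constants regarded as unary operations, let
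$$\hat f\big((w_1,u_1,a_1),\dots,(w_r,u_r,a_r)\big)=\Big(\bigwedge_i w_i,\ \bigwedge_i u_i,\ f(a_1,\dots,a_r)\Big).$$
For each coordinate map $\pi:\Cl\to U$ of a fixed presentation of $\Cl$, let
$$\hat\pi\big((w,u,a),b'\big)=\big(w\land(u\to v),\ v\to u,\ \pi(u,a/u)\big),\quad\text{where } v=|b'|.$$
Adding dummy variables, we list all of these as operations $g_1,\dots,g_m$ of a common arity $n$, where $m,n\ge2$.

\begin{lemma}\label{lem:mono}
Each $g_j$ is well defined and natural, and $\bigwedge_i[x_i,y_i]\le[g_j(x),g_j(y)]$ for all $x,y\in L^n$. If $H$ has a least element, then $g_j(\top,\dots,\top)=\top$.
\end{lemma}
\begin{proof}
We check the inequality on representatives, which also shows that $g_j$ is well defined. For $\hat f$ it follows from $\bigwedge_iE(a_i,a_i')\le E(f(a),f(a'))$. For $\hat\pi$, note first that $[b',b_1']\le|b'|\to|b_1'|$. So suppose that $h\le[(w,u,a),(w_1,u_1,a_1)]$ and $h\land v\le v_1$, and put $h_1=h\land w\land(u\to v)$. Then
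$$h_1\le w_1,\qquad h_1\land u_1\le u\land E(a,a_1),\qquad h_1\land u\le v,\qquad h_1\land v\le v_1.$$
Hence $h_1\le w_1\land(u_1\to v_1)$. For $h_2=h_1\land(v_1\to u_1)$ we get $h_2\land v=h_2\land u=h_2\land u_1\le E(a,a_1)$. Thus $h_2\le v\to u$, and $(u,a/u)$ and $(u_1,a_1/u_1)$ have the same image in $\Cl(\alg A/h_2)$. Therefore $h_2\le E(\pi(u,a/u),\pi(u_1,a_1/u_1))$, as required. The other claims are clear from the formulas.
\end{proof}

\begin{lemma}\label{lem:gen}
Suppose that $H$ has a least element, and let $H'$ be a subalgebra of $H$ containing it. Let $L'\subseteq L$ be nonempty and closed under the $g_j$, and suppose that $h\cdot b\in L'$, $h\Rightarrow b\in L'$ and $[b,b']\in H'$ for all $h\in H'$ and $b,b'\in L'$. If the coordinates of the elements of $H'$ and $L'$ generate $\alg A$, then $H'=H$ and $L'=L$.
\end{lemma}
\begin{proof}
Let $B=\{a:\{a\}\in L'\}$, and note that $\top\in L'$. If $u\in H'$ and $(1,u,a)\in L'$, then $\hat\pi((1,u,a),u\cdot\top)=\{\pi(u,a/u)\}$, so the coordinates of $(u,a/u)$ lie in $B$. The case of the ball $\top$ shows that $B$ is nonempty, and closure under the $\hat f$ then shows that $B$ is a subalgebra. The case of the ball $u\Rightarrow\{e\}$ shows that the coordinates of each $u\in H'$ lie in $B$.

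Now let $b=(w,u,a)\in L'$, with $u\le w$. As $\hat e(b)=(w,u,e)$, the elements $w=[\{e\},\hat e(b)]$ and $u=w\land[\hat e(b),\{e\}]$ are in $H'$. Also $(1,u,a)=w\Rightarrow b\in L'$. So the coordinates of $w$ and $(u,a/u)$, and hence those of $b$, lie in $B$. It follows that $B=A$. Every element of $H$ is a finite meet of elements $E(a,a')$, so \eqref{eq:single} completes the proof.
\end{proof}

\section{Gluing three layers}\label{sec:layers}

Until Section~\ref{sec:char} we continue to assume (C1)--(C3). We build a commutative residuated lattice out of three $H$-lattices. The top layer is $H$, the order of the middle layer $P$ records the operations $g_j$, and products of middle elements fall into the bottom layer $Q$, where this information can be read.

\subsection{The layers}
Let $k=n+m$, so that $k\ge4$, and let
$$X=\{x\in L^k: x_{n+j}\le g_j(x_1,\dots,x_n)\text{ for } 1\le j\le m\}.$$
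By Lemma~\ref{lem:mono}, each $g_j$ is order preserving and $h\cdot g_j(y)\le g_j(h\cdot y)$. So $X$ is closed under joins and under the action of $H$. For $y\in L^k$, the largest element $\iota(y)$ of $X$ below $y$ is obtained by replacing each $y_{n+j}$ with $y_{n+j}\land g_j(y_1,\dots,y_n)$. Thus $X$ is a retract of $L^k$. It is an $H$-lattice, in which $\land$ and $\Rightarrow$ are those of $L^k$ followed by $\iota$. We put
$$P=H\times H^k\times X,\qquad Q=H^k\times L.$$
For $p=(r,s,x)$ and $p'=(r',s',x')$ in $P$, define $\gamma(p,p')=(t,b)\in Q$ by
\begin{align*}
t_1&=(r\land(r'\lor|x'|))\lor(s_k\land s_k'),\\
t_i&=(r\land(r'\lor s_i'))\lor(s_{i-1}\land s'_{i-1})\qquad(2\le i\le k),\\
b&=s_1\cdot x_1'\lor\dots\lor s_k\cdot x_k',
\end{align*}
and let $\beta(p,p')=\gamma(p,p')\lor\gamma(p',p)$. Call a map \emph{linear} if it preserves binary joins and the action of $H$. Then $\beta$ is symmetric and linear in each argument. On the $H$-lattice $G=H\times P\times Q$ we define
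$$(h,p,q)(h',p',q')=\big(h\land h',\ \ h\cdot p'\lor h'\cdot p,\ \ h\cdot q'\lor h'\cdot q\lor\beta(p,p')\big).$$

\begin{lemma}\label{lem:G}
The product of $G$ is commutative, associative and linear in each argument, and $z^4=z^3=h\cdot z^2$ for $z=(h,p,q)$. It has a natural residual: for $z'=(h',p',q')$ and $z''=(h'',p'',q'')$,
$$z'\to z''=\big([z',z''],\ p,\ h'\Rightarrow q''\big),$$
where $p$ is the largest element of $P$ with $h'\cdot p\le p''$ and $\beta(p,p')\le q''$.
\end{lemma}
\begin{proof}
Commutativity and linearity are clear. For three elements $z_i=(h_i,p_i,q_i)$, the product $(z_1z_2)z_3$ equals
$$\Big(h_1\land h_2\land h_3,\ \ \bigvee(h_i\land h_j)\cdot p_l,\ \ \bigvee\big((h_i\land h_j)\cdot q_l\lor h_l\cdot\beta(p_i,p_j)\big)\Big),$$
with joins over $\{i,j,l\}=\{1,2,3\}$. This expression is symmetric, which gives associativity. It also gives $z^3=h\cdot z^2$, whence $z^4=h\cdot z^3=z^3$.

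The inequality $(h,p,q)z'\le z''$ is equivalent to $h\le[z',z'']$, $q\le h'\Rightarrow q''$ and the two stated conditions on $p=(r,s,x)$. By residuation in $H$ and $L$, these two conditions amount to upper bounds on $r$, on each $s_i$, on each $x_i$ and on $|x|$, all of which depend naturally on $z'$ and $z''$. Finally, the largest $x\in X$ with $x\le y$ and $|x|\le v$ is $v\cdot\iota(y)$.
\end{proof}

\subsection{The construction}
To obtain a unit we need a base point $o\in L$. Let $u_0=\bigwedge_fE(f(e,\dots,e),e)$, where $f$ ranges over the basic operations. This is a natural constant of $H$, and $u_0=1$ iff $e$ forms a one-element subalgebra. A variety is \emph{semidegenerate} if no nontrivial member has a one-element subalgebra. In that case $\alg A/u_0$ is trivial, so $u_0=\bot$, and the bounds of $L$ are natural constants. We treat two cases at the same time:
\begin{enumerate}
\item[(a)] $\vv V$ is arbitrary and $o$ is the ball $\{e\}$;
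\item[(b)] $\vv V$ is semidegenerate and $o=\top$.
\end{enumerate}
We put
$$p^\circ=\big(1,(1,\dots,1),\iota(o,\dots,o)\big),\qquad q^\circ=\big((1,\dots,1),o\big),\qquad \one=(1,p^\circ,q^\circ),$$
and $\bar h=h\cdot\one$ for $h\in H$. Clearly $\beta(p^\circ,p^\circ)\le q^\circ$. The lower layers will be glued along the map
$$\mu:P\to Q,\qquad \mu(p)=|p|\cdot([p,p^\circ]\Rightarrow q^\circ).$$

\begin{lemma}\label{lem:mu}
The map $\mu$ is linear, $\mu(p^\circ)=q^\circ$, and $\beta(p^\circ,p)\le\mu(p)$ for all $p\in P$.
\end{lemma}
\begin{proof}
The $H$-components of $\mu(p)$ are all equal to $|p|$, and in case (b) its $L$-component is $|p|\cdot\top$. These are linear in $p$. In case (a) the $L$-component is $(|p|,[p,p^\circ],e)$. It preserves the action because $[h\cdot p,p^\circ]=h\to[p,p^\circ]$. In particular $|p|\to[p,p^\circ]=[p,p^\circ]$. Together with $[p\lor p',p^\circ]=[p,p^\circ]\land[p',p^\circ]$ and the formula for the join of two balls, this shows that it preserves joins.

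The second claim holds since $|p^\circ|=1$. For the third, we have $[p,p^\circ]\cdot\beta(p^\circ,p)\le\beta(p^\circ,p^\circ)\le q^\circ$ and $\beta(p^\circ,p)=|p|\cdot\beta(p^\circ,p)$.
\end{proof}

We can now define the gluing:
$$R=R(\alg A)=\{(h,p,q)\in G:\ h\cdot p^\circ\le p\ \text{ and }\ \mu(p)\le q\}.$$

\begin{proposition}\label{prop:R}
$R$ is a generating term functor. With the operations of $G$ and the unit $\one$, it is a commutative residuated lattice satisfying $z^3=z^4$, and it is integral in case \textup{(b)}. For $z,z'\in R$ and $h\in H$,
\begin{equation}\label{eq:def}
\bar h z=h\cdot z,\qquad \bar h\to z=h\Rightarrow z,\qquad (\one\land(z\to z'))^3=\overline{[z,z']}.
\end{equation}
\end{proposition}
\begin{proof}
The map $(h,p,q)\mapsto(h,p',q\lor\mu(p'))$, where $p'=p\lor h\cdot p^\circ$, retracts $G$ onto $R$. The projection of $R$ to the $L$-component of $q$ has the natural section $b\mapsto(h,h\cdot p^\circ,((h,\dots,h),b))$, where $h=[o,b]$. So $L$, and hence $U$, is a retract of $R$.

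By Lemma~\ref{lem:mu}, $R$ contains every $\bar h$ and is closed under meets, joins and products. If $z=(h,p,q)\in R$, then $h\cdot q^\circ=\mu(h\cdot p^\circ)\le q$ and $\beta(p^\circ,p)\le q$. Thus $\bar h\le z$ and $\one z=z$.

Let $z',z''\in R$ and $z'\to z''=(h,p,q)$, with the notation of Lemma~\ref{lem:G}. Since $\bar hz'=h\cdot z'\le z''$, we have $h\cdot p^\circ\le p$. Since $h'\cdot\mu(p)=\mu(h'\cdot p)\le\mu(p'')\le q''$, we have $\mu(p)\le q$. So $R$ is closed under $\to$. In case (b), $\one$ is the top of $G$.

The first equation in \eqref{eq:def} follows from linearity. It gives $\bar h\to z\le h\Rightarrow z$, and conversely $\bar h(h\Rightarrow z)=\one(h\cdot(h\Rightarrow z))\le z$. Finally, if $y\in R$ is below $\one$ and has first component $h$, then $\bar h=\bar h^3\le y^3=h\cdot y^2\le\bar h$. By Lemma~\ref{lem:G} this gives the third equation.
\end{proof}

When $H$ has a least element, we identify $q\in Q$ with $(\bot,\bot,q)\in R$, and $b\in L$ with $(\bot,b)\in Q$. We then let $\eta=((1,\dots,1),\bot)\in Q$. We turn $R$ into an $\mathsf{FL_e}$-algebra by setting
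$$0=\bar u_0\ \text{ in case (a)},\qquad 0=\eta\ \text{ in case (b)}.$$

\subsection{Recovering the original algebra}
\begin{proposition}\label{prop:recover}
In both cases the functor $R$ satisfies condition \textup{(G)}.
\end{proposition}
\begin{proof}
Suppose that the coordinates of $z_1,\dots,z_l\in R(\alg A)$ generate $\alg A$, and let $S$ be the subalgebra of $R(\alg A)$ generated by these elements. By Lemma~\ref{lem:H}(3) all our lattices are bounded, and by Lemma~\ref{lem:mono} the top of $X$ is $(\top,\dots,\top)$.

\smallskip
\emph{Step 1: $\bot,\eta\in S$.} In case (b) we have $\eta=0$ and $\bot=0^2$. In case (a), the element
$$\Big(0\land\bigwedge_i\big(z_i\land(z_i\to\one)\big)\Big)^3$$
of $S$ is the cube of an element below $\one$, so it equals $\bar v$ for some $v\in H$. Its image in $R(\alg A/v)$ is $\one$, and hence so are the images of $0$ and of the $z_i$. Thus $e$ forms a one-element subalgebra of $\alg A/v$. This subalgebra contains the coordinates of the natural constant $\one$, and these generate $\alg A/v$. Therefore $v=\bot$, and $\bar v=\bot\in S$.

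It follows that $\top=\bot\to\bot\in S$. In $L$ we have $[\top,\{e\}]=\bot$, so Lemma~\ref{lem:G} gives $\top\to\one=(\bot,p,q^\circ)$ with $p=(1,\bot,\iota(o,\dots,o))$. The square of this element is $\beta(p,p)=\eta$.

\smallskip
\emph{Step 2: further constants.} For $p\in P$ write $p^+=(\bot,p,\top)\in R$. Then $p^+p'^+=\beta(p,p')$. If $|p|=1$ and $q\in Q$, then $p^+\to q=p'^+$, where $p'$ is the largest element with $\beta(p,p')\le q$.

Let $\varepsilon_0\in P$ have $r=1$. For $1\le i\le k$, let $\varepsilon_i\in P$ have $s_i=1$, and let $\eta_i\in Q$ have $t_i=1$. Let $\lambda\in Q$ have $b=\top$. In each case all other components are $\bot$, and we put $\eta_{k+1}=\eta_1$. For $p=(r,s,x)$, the definition of $\beta$ gives
\begin{equation}\label{eq:table}
\begin{aligned}
\beta(\varepsilon_0,p)&=\big((r\lor|x|,\ r\lor s_2,\ \dots,\ r\lor s_k),\bot\big),\\
\beta(\varepsilon_1,p)&=s_1\cdot\eta_2\lor x_1,\\
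\beta(\varepsilon_i,p)&=r\cdot\eta_i\lor s_i\cdot\eta_{i+1}\lor x_i\qquad(2\le i\le k).
\end{aligned}
\end{equation}
Also, the $L$-component of $\beta(\top,p)$ is $\bigvee_i(x_i\lor s_i\cdot\top)$. Consequently
\begin{gather*}
\top^+=\eta\to\bot,\qquad \varepsilon_0^+=\top^+\to\eta,\qquad \varepsilon_1^+=\varepsilon_0^+\to\bot,\\
\eta_{i+1}=(\varepsilon_i^+)^2\quad(1\le i\le k),\qquad
\varepsilon_i^+=(\varepsilon_0^+\to\eta_i)\land(\varepsilon_1^+\to\bot)\quad(2\le i\le k),\\
\lambda=\varepsilon_1^+\top^+\land\varepsilon_3^+\top^+.
\end{gather*}
For the formula for $\varepsilon_i^+$, note that $\varepsilon_0^+\to\eta_i=(\varepsilon_1\lor\varepsilon_i)^+$. By induction on $i$, all these elements are in $S$.

\smallskip
\emph{Step 3: reading the components.} Let $H'=\{h:\bar h\in S\}$ and $L'=L\cap S$. By \eqref{eq:def}, $S$ is closed under $h\cdot{}$ and $h\Rightarrow{}$ for $h\in H'$, and $[z,z']\in H'$ for $z,z'\in S$. The map $h\mapsto\bar h$ sends joins to joins and meets to products, and $[\bar h,\bar h']=h\to h'$. So $H'$ is a subalgebra of $H$ containing $\bot$. For $h\in H'$ and $b,b'\in L'$ we have $h\cdot b\in L'$ and $[b,b']\in H'$. The ball $h\Rightarrow b$ is $\lambda\land(\bar h\to b)$, so it is in $L'$ as well. By \eqref{eq:table}, for every $y\in L^k$,
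\begin{equation}\label{eq:iota}
\bigwedge_{i=1}^k(\varepsilon_i^+\to y_i)=(\bot,\bot,\iota(y))^+.
\end{equation}

Let $z=(h,p,q)\in S$, with $p=(r,s,x)$ and $q=(t,b)$. Then $p^+=(z\land\top^+)\lor\eta\lor\lambda\in S$, and
\begin{gather*}
h=[\one,z],\qquad r=[\varepsilon_0^+,p^+],\qquad s_i=[\varepsilon_i^+,p^+],\qquad t_i=[\eta_i,z],\\
x_i=\lambda\land\varepsilon_i^+p^+,\qquad b=\lambda\land z.
\end{gather*}
Thus every component of an element of $S$ is in $H'$ or in $L'$. Apply this to the element \eqref{eq:iota}, with $y_1,\dots,y_n\in L'$ and the remaining $y_i$ equal to the top ball $\lambda$. We find that $L'$ is closed under the $g_j$. Applying it to $z_1,\dots,z_l$, we find that the coordinates of the elements of $H'$ and $L'$ generate $\alg A$. By Lemma~\ref{lem:gen}, $H'=H$ and $L'=L$.

\smallskip
\emph{Step 4: $S=R$.} Every $q=(t,b)\in Q$ equals $b\lor\bigvee_it_i\cdot\eta_i$, so it is in $S$. For $p=(r,s,x)$, the element $p^+$ is the join of $(\bot,\bot,x)^+$, $r\cdot\varepsilon_0^+$ and the $s_i\cdot\varepsilon_i^+$, so it is in $S$ by \eqref{eq:iota}. Finally, let $(h,p,q)\in R$ and $v=[p,p^\circ]$. Since $p\le v\Rightarrow p^\circ$, we have
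$$|p|\cdot\big(p^+\land(v\Rightarrow\one)\big)=(\bot,p,\mu(p)).$$
This element is in $S$, and its join with $\bar h$ and $q$ is $(h,p,q)$.
\end{proof}

\subsection{The characterization}\label{sec:char}
We now drop the standing assumptions on $\vv V$. The next lemma gives both the necessity of our conditions and most of the examples.

\begin{lemma}\label{lem:bang}
Suppose that the members of $\vv V$ have commutative residuated lattice reducts, and that there is a unary term $!$ such that $!a$ is always the least element of the class of $1$ modulo $\Cg(a,1)$. Then $\vv V$ satisfies \textup{(C1)--(C3)}, and $H(\alg A)$ is naturally order isomorphic to the set of fixed points of $!$.
\end{lemma}
\begin{proof}
(C1) is inherited from the reducts. Put $x\leftrightarrow y=1\land(x\to y)\land(y\to x)$. Then $\Cg(x,y)=\Cg(x\leftrightarrow y,1)$, and taking meets of such elements we see that every compact congruence has the form $\theta=\Cg(a,1)$. The element $u={!a}$ is idempotent and below $1$, and
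$$(x,y)\in\theta\quad\text{iff}\quad u\le x\leftrightarrow y\quad\text{iff}\quad ux=uy.$$
Hence $\theta=\Cg(u,1)$ and $!u=u$. So $u\mapsto\Cg(u,1)$ is a natural order isomorphism from the fixed points of $!$ to $H(\alg A)$. For fixed points $u,v$, the same description gives $\Cg(u,1)\cap\Cg(v,1)=\Cg(u\lor v,1)$. Finally, $(\theta,x/\theta)\mapsto(u,ux)$ identifies $\Cl$ with the functor of pairs $(u,y)$ such that $!u=u$ and $uy=y$, which is representable.
\end{proof}

\begin{theorem}\label{thm:main}
For a variety $\vv V$ of finite type with a constant $e$, the following are equivalent:
\begin{enumerate}
\item $\vv V$ is categorically equivalent to a variety of $\mathsf{FL_e}$-algebras with EDPC;
\item $\vv V$ is categorically equivalent to a variety of $\mathsf{FL_e}$-algebras satisfying $x^3=x^4$;
\item $\vv V$ satisfies \textup{(C1)--(C3)}.
\end{enumerate}
Suppose that these conditions hold. The variety in \textup{(2)} can be chosen to satisfy $0=1$, i.e., to be a variety of commutative residuated lattices, iff $e$ forms a one-element subalgebra in every member of $\vv V$. It can be chosen to be integral with least element $0^2$ iff $\vv V$ is semidegenerate.
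\end{theorem}
\begin{proof}
That (3) implies (2) follows from Propositions~\ref{prop:R} and~\ref{prop:recover} and Corollary~\ref{cor:criterion}. Clearly (2) implies (1).

A variety of $\mathsf{FL_e}$-algebras with EDPC satisfies (C1)--(C3), by Lemma~\ref{lem:bang} with $!x=(x\leftrightarrow1)^n$ for suitable $n$. It remains to see that these conditions pass along any equivalence $F$. Equivalences preserve regular epimorphisms, limits and colimits. Hence they preserve congruence lattices, the composition of congruences, and the images of congruences under homomorphisms. This takes care of (C1) and (C2). By Theorem~\ref{thm:mck}, $F$ is presented by some $n$-tuple of terms $\sigma$. So $\Cl(F(\alg A))$ is naturally the set of pairs $(u,z)$ with $u\in H(\alg A)$ and $z\in F(\alg A/u)$. This is a retract of $\Cl(\alg A)^n$: send $(u_i,a_i/u_i)_i$ to $(u,\sigma(a_1/u,\dots,a_n/u))$, where $u=\bigwedge_iu_i$. Thus $\Cl\circ F$ is a term functor. It is therefore representable, and (C3) holds in the target of $F$.

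If $e$ always forms a subalgebra, then $u_0=1$, and case (a) gives $0=\one$. If $\vv V$ is semidegenerate, we use case (b). The converses hold because both properties are categorical. The first says that the initial algebra is terminal, and the second that every algebra receiving a homomorphism from the terminal one is terminal.
\end{proof}

\begin{remark}\label{rem:examples}
Lemma~\ref{lem:bang} applies to $\mathsf{K4}$-algebras, relation algebras, cylindric algebras of finite dimension and the algebras of linear logic with exponentials.

Theorem~\ref{thm:main} also applies to every discriminator variety with two constants $c,d$ that are distinct in all nontrivial members. Such a variety is semidegenerate. It is congruence permutable, and its compact congruences are principal and closed under intersection \cite[IV.9]{BS}. Let $s(x,y,z,w)$ be a term that on simple members equals $z$ if $x=y$ and $w$ otherwise. In a subdirect product of simple members, $(x,y)\in\Cg(a,b)$ iff $x$ and $y$ agree wherever $a$ and $b$ do. Hence
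$$(\Cg(a,b),\,x/\Cg(a,b))\mapsto(s(a,b,c,d),\,s(a,b,x,d))$$
identifies $\Cl$ with the fixed points of $(u,y)\mapsto(s(u,c,c,d),s(u,c,y,d))$, and (C3) holds.
\end{remark}

\section{Gluing along modalities}\label{sec:modal}

The variety of modal algebras does not have EDPC, and Theorem~\ref{thm:main} does not apply to it. We will see that non-commutativity is exactly what is needed to go further.

\subsection{Triangular matrices}
A \emph{modality} on an integral residuated lattice is an order-preserving map $\Box$ with $\Box1=1$ and $\Box a\cdot\Box b\le\Box(ab)$. Let $\alg A$ be an integral residuated lattice with a constant $\bot$ for its least element and with modalities $\Box_1,\dots,\Box_{k-1}$, where $k\ge1$. We multiply upper triangular matrices $x=(x_{ij})_{0\le i\le j\le k}$ over $A$ by the rule $(xy)_{ij}=\bigvee_{i\le l\le j}x_{il}y_{lj}$, and we order them entrywise. Let $J$ be the matrix with all entries equal to $1$. Then $JxJ\ge x$, with equality iff $x_{ij}\le x_{pq}$ whenever $p\le i\le j\le q$. We define
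$$T(\alg A)=\{x:\ JxJ=x,\ \text{ and }\ x_{ii}\le\Box_ix_{00}\text{ for }0<i<k\}.$$
Let $N\in T(\alg A)$ have $\bot$ on the diagonal and $1$ above it.

\begin{proposition}\label{prop:matrix}
$T(\alg A)$ is an integral $\mathsf{FL}$-algebra, with unit $J$ and $0=N$. On any variety of algebras $\alg A$ as above, $T$ is an equivalence to a variety of integral $\mathsf{FL}$-algebras.
\end{proposition}
\begin{proof}
By the properties of modalities, $T(\alg A)$ is closed under joins and products, and $J$ is its unit and its top. If $JxJ=x$, then the largest element $\rho(x)$ of $T(\alg A)$ below $x$ is obtained by replacing $x_{ii}$ with $x_{ii}\land\Box_ix_{00}$, for $0<i<k$. So meets are entrywise meets followed by $\rho$. For $x,z\in T(\alg A)$, the largest triangular matrix $y$ with $xy\le z$ is given by $y_{lj}=\bigwedge_{i\le l}x_{il}\back z_{ij}$. As $JyJ$ is also a solution, we have $JyJ=y$, and so $x\back z=\rho(y)$. The other division is symmetric. All these operations are natural, and $x\mapsto\rho(JxJ)$ shows that $T$ is a term functor. Let $\langle a\rangle$ be the matrix with $a$ in position $(0,k)$ and $\bot$ elsewhere. The map $a\mapsto\langle a\rangle$ makes $U$ a retract of $T$.

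We verify (G). Let $S$ be a subalgebra of $T(\alg A)$, and let $B=\{a:\langle a\rangle\in S\}$. We have $N^k=\langle1\rangle$ and $N^{k+1}=\langle\bot\rangle$. With $N^0=J$, the $(0,k)$ entry of $N^ixN^{k-j}$ is $\bigvee_{i\le p\le q\le j}x_{pq}=x_{ij}$. Hence $\langle x_{ij}\rangle=N^k\land N^ixN^{k-j}$, and $B$ contains all entries of all elements of $S$.

Clearly $B$ is a sublattice. Since $\langle a\rangle y=\langle ay_{kk}\rangle$ and $y\langle a\rangle=\langle y_{00}a\rangle$, we have
\begin{gather*}
(\langle a\rangle\back\langle b\rangle)_{kk}=a\back b,\qquad (\langle b\rangle/\langle a\rangle)_{00}=b/a,\\
(\langle a\rangle/N^k)\langle b\rangle=\langle ab\rangle,\qquad (\langle a\rangle/N^k)_{ii}=\Box_ia\quad(0<i<k).
\end{gather*}
So $B$ is a subalgebra of $\alg A$, and it suffices to show that $B=A$ implies $S=T(\alg A)$. Let $C_a$ be the matrix whose last column is constantly $a$ and whose other entries are $\bot$. Then $C_1=\langle\bot\rangle/N$ and $C_a=C_1(N^k\back\langle a\rangle)$ are in $S$. For $y\in T(\alg A)$ we have $yC_1\le C_a$ iff $y_{0k}\le a$. Thus $N^iyN^{k-j}C_1\le C_a$ iff $y_{ij}\le a$. It follows that every $x\in T(\alg A)$ satisfies
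$$x=\bigwedge_{i\le j}N^i\back\big(C_{x_{ij}}/(N^{k-j}C_1)\big),$$
and so belongs to $S$. Corollary~\ref{cor:criterion} completes the proof.
\end{proof}

\subsection{Heyting algebras with operators}
By combining the two constructions we can absorb operations of any arity, which need not even preserve the order.

\begin{definition}
A variety of Heyting algebras with finitely many additional operations is \emph{normal} if it has a unary term $\Box$ such that $\Box1=1$, $\Box(x\land y)=\Box x\land\Box y$, $\Box x\le x$ and, for every basic operation $f$,
$$\Box\bigwedge_i(x_i\leftrightarrow y_i)\le f(x_1,\dots,x_r)\leftrightarrow f(y_1,\dots,y_r).$$
It is \emph{weakly transitive} if it also satisfies $\Box^nx=\Box^{n+1}x$ for some $n$.
\end{definition}

In a normal variety, every filter closed under $\Box$ is the class of $1$ of a congruence. Hence
\begin{equation}\label{eq:local}
(b,1)\in\Cg(a,1)\quad\text{iff}\quad\Box^ja\le b\ \text{ for some } j.
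\end{equation}
Every variety of Boolean algebras with finitely many normal additive operators is normal: let $\Box x$ be the meet of $x$ and all the terms $\neg f(1,\dots,\neg x,\dots,1)$, for $f$ an operator. So is every variety of Heyting algebras with finitely many unary operations preserving finite meets.

\begin{theorem}\label{thm:modal}
Every normal variety $\vv V$ is categorically equivalent to a variety of integral $\mathsf{FL}$-algebras. It is categorically equivalent to a variety of $\mathsf{FL_e}$-algebras if and only if it is weakly transitive.
\end{theorem}
\begin{proof}
For $\alg A\in\vv V$, let $\alg A^\sharp$ be the Heyting algebra $A\times A$ with the constant $(1,\bot)$ and the operations
$$I(a,b)=(a,b\land\Box a),\qquad f^\sharp\big((a_1,b_1),\dots,(a_r,b_r)\big)=(1,f(a_1,\dots,a_r)),$$
where $f$ ranges over the basic operations of $\vv V$. The map $I$ is decreasing and idempotent and preserves finite meets. Also $I\bigwedge_i(x_i\leftrightarrow y_i)\le f^\sharp(x)\leftrightarrow f^\sharp(y)$. So the algebras $\alg A^\sharp$ generate a normal variety $\vv V^\sharp$, with $I$ in the role of $\Box$. It is semidegenerate, and by \eqref{eq:local} it satisfies the hypothesis of Lemma~\ref{lem:bang} with $!=I$.

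Let $R$ be the functor of Section~\ref{sec:layers} for $\vv V^\sharp$, in case (b). We identify $H(\alg A^\sharp)$ with the set $\{(a,b):b\le\Box a\}$ of fixed points of $I$. On this set, the maps
$$\kappa_1(a,b)=(b,\Box b),\qquad\kappa_2(a,b)=(1,a)$$
preserve finite meets. Therefore $\Box_i(h,p,q)=\overline{\kappa_i(h)}$, for $i=1,2$, are modalities on $R(\alg A^\sharp)$. Let $F(\alg A)$ be $R(\alg A^\sharp)$ expanded by $\Box_1$ and $\Box_2$. Then $F$ is a generating term functor on $\vv V$, with natural operations.

We check (G) for $F$. By Corollary~\ref{cor:criterion}, a subalgebra $S$ of $F(\alg A)$ has the form $R(\alg B)$, for a subalgebra $\alg B$ of $\alg A^\sharp$. The fixed points of $I$ in $B$ are then closed under $\kappa_1$ and $\kappa_2$. Since $B$ contains $(1,\bot)$ and its complement, $B=B_1\times B_2$ for some $B_1,B_2\subseteq A$. From $\kappa_2(a,\bot)=(1,a)$ and $\kappa_1(1,b)=(b,\Box b)$ we get $B_1=B_2$. Closure under the $f^\sharp$ now shows that $B_1$ is a subalgebra of $\alg A$. It contains the coordinates of the elements of $S$. If these generate $\alg A$, then $\alg B=\alg A^\sharp$ and $S=F(\alg A)$.

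Thus $F$ is an equivalence to a variety. Up to term equivalence, we may replace the constant $0$ of this variety by the constant $\bot=0^2$ and the modality $\Box_3z=z\lor0$. The first claim now follows from Proposition~\ref{prop:matrix}.

If $\vv V$ is weakly transitive, then Lemma~\ref{lem:bang} applies with $!=\Box^n$, and so does Theorem~\ref{thm:main}. Conversely, let $F$ be an equivalence from $\vv V$ to any variety of $\mathsf{FL_e}$-algebras, with unit $\one$. By Theorem~\ref{thm:mck} we may assume that $F$ is a term functor, and there are finitely many natural maps $\tau_i:U\to F$ that are jointly injective. For $a\in A$ put
$$\alpha(a)=\bigwedge_i\big(\tau_i(a)\leftrightarrow\tau_i(1)\big)\in F(\alg A).$$
Then $\alpha$ is natural, $\alpha(a)\le\one$, and $\alpha(a)=\one$ iff $a=1$. For $y,z\in F(\alg A)$, let $\delta(y,z)\in A$ be the meet of the elements $y_i\leftrightarrow z_i$ over all coordinates.

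In the free algebra on $x$, a homomorphism sends $x$ to $1$ iff it sends $\delta(\alpha(x),\one)$ to $1$. By \eqref{eq:local}, for all sufficiently large $d$ the variety $\vv V$ satisfies
$$\Box^dx\le\delta(\alpha(x),\one),\qquad\Box^d\delta(\alpha(x),\one)\le x.$$
The product and the join of $F(\alg A)$ are given by terms. By normality and induction on terms, we can therefore choose $d$ so that also
$$\Box^d\delta(y,y')\le\delta(yz,y'z)\land\delta(y\lor z,y'\lor z).$$

Now let $a\in A$ and $b=\Box^{4d+1}a$. Up to isomorphism, the quotient map of $F(\alg A)$ by $\Cg(\alpha(a),\one)$ is $F(g)$ for a homomorphism $g$. Then $g(a)=1$, hence $g(b)=1$, and so $(\alpha(b),\one)\in\Cg(\alpha(a),\one)$. By commutativity, $\alpha(a)^j\le\alpha(b)$ for some $j$. For every $i$ we have
$$\Box^{2d}a\le\Box^d\delta(\alpha(a),\one)\le\delta(\alpha(a)^{i+1},\alpha(a)^i).$$
Since $\delta(x,y)\land\delta(y,z)\le\delta(x,z)$, this gives $\Box^{2d}a\le\delta(\alpha(a)^j,\one)$. Taking joins with $\alpha(b)$, we obtain $\Box^{3d}a\le\delta(\alpha(b),\one)$. Therefore $\Box^{4d}a\le b=\Box^{4d+1}a$, and $\vv V$ is weakly transitive.
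\end{proof}

\section{Subvarieties and amalgamation}

\subsection{Preservation}
An equivalence $F$ from $\vv V$ to $\vv W$ preserves subalgebras, homomorphic images and products. So it induces an isomorphism between the subvariety lattices, under which corresponding subvarieties are equivalent. In particular, they agree on the amalgamation property and on the surjectivity of epimorphisms.

By Theorem~\ref{thm:mck}, both $F$ and its inverse $F'$ are given by terms, and this has further standard consequences \cite{McK}. The algebra $F(\alg A)$ is finite iff $\alg A$ is. An identity on either side translates effectively into finitely many identities on the other. Moreover, an algebra $\alg B$ of the type of $\vv W$ is in $\vv W$ iff the terms for $F'$ define from it an algebra of $\vv V$, and the terms for the natural isomorphism $\alg B\cong FF'(\alg B)$ and its inverse define mutually inverse homomorphisms. Beyond the translations of the axioms of $\vv V$, this takes only finitely many identities.

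Thus Theorem~\ref{thm:modal} identifies the lattice of normal modal logics with the lattice of all axiomatic extensions of one finitely axiomatized substructural logic. The identification preserves and reflects decidability, finite axiomatizability, tabularity, the finite model property and amalgamation.

\subsection{The case where $0$ is the bottom}
In our constructions $0$ is usually not the least element. This cannot be avoided, since the initial algebra of a variety of $\mathsf{FL_w}$-algebras has at most two elements. One more gluing shows that the subvariety lattices can nevertheless be realized by $\mathsf{FL_w}$-algebras.

Let $\alg A$ be an integral $\mathsf{FL}$-algebra, and write $c$ for its constant $0$. Let $\Gamma(\alg A)$ consist of $A$, a new element $d$, an ordered copy $\{x':c\le x\in A\}$ of the interval $[c,1]$, and a new bottom $\bot$. We order these four blocks by $\bot<x'<d<a$, for $a\in A$. We extend the product of $\alg A$ by
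$$ad=da=d,\qquad ax'=(ax\lor c)',\qquad x'a=(xa\lor c)',\qquad dd=c',$$
and let all remaining products be $\bot$. The product is order preserving. It is associative on triples with one factor outside $A$, because $ac,ca\le c$. With two factors outside $A$, both bracketings give $c'$ if both of these factors are $d$, and $\bot$ otherwise. With three, both give $\bot$. The left divisions are those of $\alg A$, together with $y\back z=1$ for $y\le z$ and
\begin{gather*}
a\back d=d,\qquad a\back x'=(a\back x)',\qquad a\back\bot=\bot,\\
d\back x'=d,\qquad d\back\bot=1',\qquad x'\back y'=x\back y,\qquad x'\back\bot=d.
\end{gather*}
The right divisions are symmetric. So $\Gamma(\alg A)$ is an $\mathsf{FL_w}$-algebra with $0=\bot$, and $\Gamma$ is a functor. It preserves commutativity and the identity $x^3=x^4$.

\begin{theorem}\label{thm:interval}
The subvariety lattice of any normal variety is isomorphic to an interval in the lattice of varieties of $\mathsf{FL_w}$-algebras. The subvariety lattice of any semidegenerate variety satisfying \textup{(C1)--(C3)} is isomorphic to an interval in the lattice of varieties of $\mathsf{FL_{ew}}$-algebras satisfying $x^3=x^4$.
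\end{theorem}
\begin{proof}
By Theorems~\ref{thm:modal} and~\ref{thm:main}, we may start from a variety $\vv W$ of integral $\mathsf{FL}$-algebras, which in the second case is commutative and $3$-potent. Let $\vv W_0$ be the variety generated by the subalgebras $A\cup\{\bot\}$ of $\Gamma(\alg A)$, for $\alg A\in\vv W$. It satisfies $x\land(x\back\bot)=\bot$, so it contains no $\Gamma(\alg A)$. For a subvariety $\vv K$ of $\vv W$, let $\vv K^\Gamma$ be the variety generated by $\vv W_0$ and $\Gamma(\vv K)$.

A subalgebra $S$ of $\Gamma(\alg A)$ that is not contained in $A\cup\{\bot\}$ contains $d$. Then it also contains $1'$ and $c=1'\back d^2$. Since $x'=x1'$ and $x=1'\back x'$ for $x\ge c$, it equals $\Gamma(S\cap A)$. Elements outside $A$ have cube $\bot$, so the class of $1$ of a proper congruence lies in $A$. Hence the nontrivial homomorphic images of $\Gamma(\alg A)$ are the algebras $\Gamma(\alg A/\theta)$. Also, $\Gamma$ commutes with ultraproducts. By J\'onsson's Lemma \cite[IV.6]{BS}, every subdirectly irreducible member of $\vv K^\Gamma$ is in $\vv W_0$ or is isomorphic to a member of $\Gamma(\vv K)$.

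If $\alg A$ is subdirectly irreducible, then so is $\Gamma(\alg A)$, and $\Gamma(\alg A)$ determines $\alg A$ up to isomorphism. It follows that $\vv K\mapsto\vv K^\Gamma$ is an order embedding. Now let $\vv M$ lie between $\vv T^\Gamma$ and $\vv W^\Gamma$, where $\vv T$ is the trivial variety, and put $\vv K=\{\alg A\in\vv W:\Gamma(\alg A)\in\vv M\}$. This class contains the trivial algebra. It is a variety, because $\Gamma$ preserves embeddings and surjections, and $\Gamma(\prod_i\alg A_i)$ embeds in $\prod_i\Gamma(\alg A_i)$ for a nonempty family. The varieties $\vv M$ and $\vv K^\Gamma$ have the same subdirectly irreducible members, so they are equal.
\end{proof}

For example, the lattice of normal modal logics with any finite number of modalities is an interval of axiomatic extensions of $\mathsf{FL_w}$. The lattice of varieties of $\mathsf{K4}$-algebras and the lattice of varieties of relation algebras are intervals of varieties of $3$-potent $\mathsf{FL_{ew}}$-algebras.

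\subsection{Amalgamation property}
In \cite{GU}, the chains of a $2$-potent variety are described as gluings, and the description is used to decide which of their V-formations have an amalgam. We conclude by showing what a similar analysis would have to cover in the $3$-potent case.

\begin{corollary}\label{cor:universal}
Let $\vv K$ be a universal class of structures in a finite first-order language with a constant. There is a variety $\vv W$ of integral $\mathsf{FL_e}$-algebras satisfying $x^3=x^4$ whose subdirectly irreducible members are simple and form a category equivalent to $\vv K$ with embeddings. Moreover, $\vv W$ has the amalgamation property iff $\vv K$ does.
\end{corollary}
\begin{proof}
For $M\in\vv K$, let $M^+$ be $M$ together with two new elements $c,d$, named by constants. Equip it with the ternary discriminator, with the functions of $M$ extended by the value $d$, and with the $\{c,d\}$-valued characteristic functions of the relations of $M$. Up to isomorphism, the algebras $M^+$ are closed under subalgebras and ultraproducts, and they are simple. By J\'onsson's Lemma they are the subdirectly irreducible members of the discriminator variety $\vv V$ that they generate. Homomorphisms between them correspond exactly to embeddings in $\vv K$.

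Discriminator varieties have the congruence extension property. By \cite{GL}, a variety with this property, whose subdirectly irreducible members are closed under subalgebras, has the amalgamation property iff every V-formation of subdirectly irreducible members has an amalgam in the variety. In $\vv V$, any simple quotient of such an amalgam is again an amalgam, since $c\ne d$ in it. So $\vv V$ has the amalgamation property iff $\vv K$ does. Now apply Remark~\ref{rem:examples} and Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
The identity $x^3=x^4$ cannot be replaced by $x^2=x^3$, either here or in the integral case of Theorem~\ref{thm:main}. Indeed, consider a simple integral $\mathsf{FL_e}$-algebra satisfying $x^2=x^3$. For $x,y\neq1$ we have $x^2=y^2=\bot$, and so $xy\le(x\lor y)^2=(x\lor y)^3=\bot$. Thus any implication $x\to y$ is $1$, $y$ or the largest element below $1$, and the subalgebra generated by $0$ has at most four elements. On the other hand, $\vv K$ may contain an infinite structure with no proper substructures, such as the natural numbers with zero and successor. The corresponding algebra is infinite and simple and has no proper subalgebras, and every equivalence preserves these properties.
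\end{remark}

\end{document}
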